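# Identifiability of Logistic Bifactor and Item Factor Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bifactor and other item factor models are commonly fitted with a logistic link, whereas their identifiability theory has been developed for the linear and probit links. The current work establishes global identifiability for the logistic link with normal latent traits, at a fixed test length and with no bounds on the parameters. For ordinal responses, three correlated items that meet a simple condition on their category frequencies identify the intercepts and the entire covariance matrix of the linear predictors, provided the remaining items are connected to them. The number of factors is unrestricted, and no item needs to measure a single factor. For such tests, necessary and sufficient conditions are obtained for the standard and extended bifactor models, and testlets of one or two items are allowed. For dichotomous responses, a three-indicator rule is proved, together with a necessary and sufficient condition for bifactor models that contain three stand-alone items.

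## 1. Introduction

The bifactor model (Holzinger and Swineford, 1937) explains the responses to a test by one general factor and several specific factors, each attached to a cluster of items, or testlet. It has been adapted to dichotomous and ordinal items (Gibbons and Hedeker, 1992; Gibbons et al., 2007), to correlated specific factors (Jeon, Rijmen and Rabe-Hesketh, 2013), and to several primary factors (Cai, 2010). These models are widely used for rating scales, patient-reported outcomes and passage-based tests. They are often fitted as special cases of the logistic graded response model (Samejima, 1969), whose dichotomous form is the multidimensional two-parameter logistic model.

Consistent estimation requires that different parameters give different response distributions. Fang et al. (2021) characterized this property for the linear and probit bifactor models and gave partial characterizations for their extensions. Under the probit link, the distribution depends only on thresholds and tetrachoric correlations, so the problem becomes algebraic. A normal variable plus a logistic error admits no such reduction, and they left the logistic link open. Li, Gibbons and Ročková (2023) note the same obstacle and work with the probit link.

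Other results that cover the logistic link address different settings. San Martín, Rolin and Castro (2013) treat a single trait with a common slope. Chen, Li and Zhang (2020) and Cui and Xu (2026a) regard the factor scores as parameters and ask when the linear predictors determine the factors. Cui and Xu (2026b) leave the latent distribution unspecified. They show that exact identifiability then fails almost everywhere, although the ambiguity vanishes as the test grows. None of these results decides whether the marginal distribution of a given finite test determines a logistic bifactor model with normal traits.

The current paper answers this question for a broad class of tests. For ordinal items, the two-way tables determine both the covariances and the *variances* of the linear predictors, under conditions that can be read from those tables. The statement holds for every factor structure and at every parameter value that meets the conditions. It has no probit counterpart, since under that link an item's variance can be traded against its covariances. In particular, the row-deletion condition of Anderson and Rubin (1956), the Ledermann bound on the number of factors, and the requirement of three items per testlet are all unnecessary. The main tool is a correlation inequality for the logistic-normal distribution.

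The rest of the paper is organized as follows. Section 2 gives the general theorem and applies it to the bifactor, extended bifactor and two-tier models. Section 3 treats dichotomous tests. Section 4 discusses the conditions and the origins of the arguments, and Section 5 states what remains open. All proofs are in the supplementary part at the end.

## 2. Logistic Bifactor Model and Extensions

### 2.1 General item factor model

Consider $J$ items, where item $j$ takes values in $\{0,\ldots,K_j-1\}$ and $K_j\ge2$. Let $\sigma(t)=1/(1+e^{-t})$. Given latent traits $\boldsymbol\eta\sim N(\mathbf 0,\Sigma)$, the responses are independent, with

$$
P(Y_j\ge k\mid\boldsymbol\eta)=\sigma(d_{jk}+\mathbf a_j^T\boldsymbol\eta),\qquad d_{j1}>\cdots>d_{j,K_j-1}. \tag{2.1}
$$

Let $A$ be the loading matrix, with rows $\mathbf a_j^T$. The distribution of the responses depends only on the intercepts $\mathbf d$ and on

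$$
\Psi=A\Sigma A^T,
$$

the covariance matrix of the linear predictors $Z_j=\mathbf a_j^T\boldsymbol\eta$.

**Definition 1.** The pair $(\mathbf d,\Psi)$ is *identifiable* if no other pair $(\mathbf d',\Psi')$, with $\Psi'$ positive semidefinite of any rank, gives the same distribution.

The following terms are used throughout.

- Items $i$ and $j$ are *correlated* if $\Psi_{ij}\ne0$. By Lemma 1 below, this is equivalent to $\mathrm{Cov}(Y_i,Y_j)\ne0$.
- Item $j$ is *polytomous* if $K_j\ge3$.
- Item $j$ is *balanced* if its lowest and highest categories each have probability below $1/2$. Equivalently, $d_{j1}>0>d_{j,K_j-1}$. A balanced item is polytomous.
- Item $i$ *leads to* item $j$ if they are correlated and either $K_i\ge4$, or $i$ is balanced and $j$ is polytomous.

**Theorem 1.** *Under model (2.1), $(\mathbf d,\Psi)$ is identifiable if both conditions below hold.*

- **L1** *There are three mutually correlated polytomous items, at least two of which are balanced.*
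- **L2** *Every other item can be reached from one of these three by a chain of items, each leading to the next.*

*Moreover, the two-way tables of the responses suffice to determine $(\mathbf d,\Psi)$.*

When all items have at least four categories, L2 says only that the test cannot be split into two uncorrelated parts. Items other than the three in L1 may be arbitrarily skewed, and dichotomous items are allowed at the ends of chains. No loading has to vanish, and nothing is assumed about the competing parameters.

Under L1 and L2, the number of factors, $\mathrm{rank}(\Psi)$, is therefore identified, even if it is as large as $J$. The loadings of an exploratory model are identified up to rotation. A confirmatory model is identifiable exactly when the equation $A\Sigma A^T=\Psi$ has a unique solution within that model. The next three subsections carry out this last step.

**Definition 2.** A confirmatory model, with $\Sigma$ a positive definite correlation matrix, is *identifiable at* $(A,\mathbf d,\Sigma)$ if every parameter of that model with the same distribution agrees with $(A,\mathbf d,\Sigma)$ up to sign changes of the factors.

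### 2.2 Standard bifactor model

The items are partitioned into testlets $\mathcal B_1,\ldots,\mathcal B_G$. For $j\in\mathcal B_g$,

$$
Z_j=a_{j0}\eta_0+a_{jg}\eta_g,
$$

and $\Sigma$ is the identity. Let $\bar A_g$ be the two-column matrix of general and specific loadings of testlet $g$. In the notation of Fang et al. (2021), define

- $\mathcal Q_g=\{j\in\mathcal B_g: a_{jg}\ne0\}$, the items that measure specific factor $g$;
- $\mathcal H_3=\{g:\bar A_g\text{ has rank }2\}$, the testlets whose two loading vectors are linearly independent.

**Theorem 2.** *Suppose L1 and L2 hold. The logistic standard bifactor model is identifiable if and only if one of the following holds.*

- **B1** $G\ge3$.
- **B2** $G=2$, *and either $\mathcal H_3$ is nonempty or all specific loadings are zero.*

The probit model requires $|\mathcal Q_g|\ge3$ for every testlet. Theorem 2 places no condition on the size of a testlet.

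**Example 1.** Consider three testlets $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$, with all general loadings nonzero. Suppose items 1 and 3 are balanced five-point items and item 5 is polytomous. The formats of the other items are arbitrary. Items 1, 3 and 5 satisfy L1, item 3 leads to item 2, and item 1 leads to items 4 and 6. The model is thus identifiable for all values of the specific loadings. With the probit link, the same design is not identifiable.

### 2.3 Extended bifactor model

The extended model allows $\eta_1,\ldots,\eta_G$ to be correlated, while each remains uncorrelated with $\eta_0$.

**Theorem 3.** *Suppose L1 and L2 hold and $G\ge2$. The logistic extended bifactor model is identifiable if and only if both conditions below hold.*

- **E1** $\mathcal Q_g$ *is nonempty for every $g$.*
- **E2** $|\mathcal H_3|\ge2$.

The necessary conditions and the sufficient conditions that Fang et al. (2021) obtain for the linear and probit links do not coincide. For logistic tests satisfying L1 and L2, Theorem 3 leaves no gap.

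### 2.4 Two-tier model

The two-tier model has $L$ correlated primary factors. The specific factors are uncorrelated with the primary factors and with each other.

**Theorem 4.** *Suppose L1 and L2 hold. The logistic two-tier model is identifiable if both conditions below hold.*

- **T1** *For at least two testlets, the matrix of primary and specific loadings has rank $L+1$.*
- **T2** *Each primary factor has an item that loads on it and whose other primary loadings are fixed at zero.*

## 3. Extensions to Dichotomous Responses

A test made entirely of dichotomous items cannot satisfy L1. Three items that measure a common trait can then take the place of the polytomous items.

### 3.1 Reference triples

Three items form a *reference triple* if the model constrains their $3\times3$ block of $\Psi$ to have rank at most one, and their true loading vectors are nonzero. Examples are three items that load on one factor only, or three items of a testlet with proportionally constrained loadings.

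**Theorem 5.** *Suppose model (2.1) contains one or more disjoint reference triples, and every other item is correlated with the items of some triple. Then no other $(\mathbf d',\Psi')$ that satisfies the rank constraints of the triples gives the same distribution.*

Theorem 5 gives a three-indicator rule for the logistic link that permits arbitrary cross-loadings.

**Corollary 1.** *Suppose $A$ has no zero row and each factor has three items whose other loadings are fixed at zero. Then the multidimensional two-parameter logistic model is identifiable, for any factor correlations and any loadings of the remaining items.*

### 3.2 Bifactor models with stand-alone items

An item is *stand-alone* if it belongs to no testlet and loads on the general factor only. Such items occur when a test mixes discrete items with passages. They also form the reference domain of the bifactor-$(S-1)$ model (Eid et al., 2017).

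**Theorem 6.** *Consider a dichotomous logistic test with at least three stand-alone items, and suppose $A$ has no zero row.*

*(a) The standard bifactor model is identifiable if and only if there is no testlet $g$ such that $1\le|\mathcal Q_g|\le2$ and $a_{j0}=0$ for all $j\in\mathcal Q_g$.*

*(b) If $G\ge2$ and all general loadings are nonzero, the extended bifactor model is identifiable if and only if every $\mathcal Q_g$ is nonempty.*

In particular, the standard model is always identifiable when there are three stand-alone items and all general loadings are nonzero.

## 4. Remarks

### 4.1 Numbers of items and categories

Three items cannot be replaced by two in L1. Take two balanced three-category items with $d_{j2}=-d_{j1}$. This family has five parameters. Its $3\times3$ table is unchanged when both items are reversed, so it has only four free probabilities. A continuous map from an open subset of $\mathbb R^5$ to $\mathbb R^4$ cannot be injective.

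Nor can the three items be dichotomous, since there would be nine parameters and seven free probabilities. Theorem 1 also fails for the probit link at every positive definite $\Psi$. There the vector of predictors plus errors is normal, and its coordinates can be slightly rescaled without changing the responses.

### 4.2 Connections

Lemma 1 is an elementary monotonicity argument of the kind used by San Martín, Rolin and Castro (2013). The algebraic step of Theorem 3 is the result for known error variances in the supplement of Fang et al. (2021), and a short proof is included for completeness.

Proposition 1 is related to the GHS inequality for even potentials (Ellis, Monroe and Newman, 1976). Its proof combines the representation of Helffer and Sjöstrand (1994) with the absolute-value FKG technique from statistical mechanics (Lammers and Ott, 2024; Gunaratnam et al., 2025). Lemma 5 uses the variation-diminishing property of Pólya frequency densities (Schoenberg, 1951; Karlin, 1968).

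## 5. Discussion

This paper shows that, for a broad class of tests, identifiability of a logistic item factor model reduces to uniqueness of the factorization $\Psi=A\Sigma A^T$. The class contains all tests satisfying L1 and L2, whatever their factor structure, and dichotomous tests with suitable reference triples.

Two cases are not settled. The first is a wholly dichotomous test with no reference triple. In particular, it is not proved here that the probit conditions of Fang et al. (2021) suffice at every parameter value of the dichotomous logistic bifactor model. The second is an ordinal test with no reference triple and too few balanced items, as in a scale with strong floor effects throughout.

The additional identifiability also comes from the difference in shape between the logistic and normal distributions. That difference is small, so a parameter that is identified only under the logistic link may be hard to estimate and sensitive to the choice of link. The probit conditions remain a sensible guide to test design.

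---

# Supplementary Proofs

Appendix A collects basic facts on two-way tables. Appendix B proves the correlation inequality. Appendix C proves Theorems 1 and 5, and Appendix D treats the confirmatory models. Throughout, $\epsilon$ denotes a standard logistic variable and $\zeta$ an independent standard normal variable. Primes on parameters refer to a competing parameter with the same distribution.

## A. Two-Way Tables

Let $v_j=\Psi_{jj}$ and $W_j=Z_j+\epsilon_j$, with independent logistic errors. The responses can be generated by

$$
Y_j<k\iff W_j\le-d_{jk}.
$$

The density of $W_j$ is even and positive and depends only on $v_j$. Thus $-d_{jk}$ is its quantile at the observable level $p_{jk}=P(Y_j<k)$. Reversing the scoring of item $j$ replaces $Z_j$ by $-Z_j$ and preserves $v_j$ and balance. It may be done in both parameter sets at once.

For two items with variances $v_1,v_2$ and covariance $c$, let

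$$
F(x,y)=P(W_1\le x,W_2\le y)=E\{\sigma(x-Z_1)\sigma(y-Z_2)\},
$$

and let $f=F_{xy}>0$. For positive definite covariance, the Gaussian heat equation gives

$$
\partial_{v_1}F=\tfrac12F_{xx},\qquad \partial_{v_2}F=\tfrac12F_{yy},\qquad \partial_cF=f. \tag{A.1}
$$

Define $C(p,q;v_1,v_2,c)=F(x,y)$, where $x$ and $y$ are the $p$- and $q$-quantiles of $W_1$ and $W_2$. This function is continuous in all its arguments. It is observable when $p$ and $q$ are cumulative category probabilities of the two items.

**Lemma 1.** *(a) $C$ is strictly increasing in $c$, and equals $pq$ at $c=0$.*

*(b) For a fixed correlation $\rho\in(0,1]$, $C(p,q;v_1,v_2,\rho\sqrt{v_1v_2})$ is strictly increasing in each of $v_1,v_2>0$.*

*Proof.* Part (a) follows from (A.1). For (b), put $\theta=Z_1/\sqrt{v_1}$. The function $m(\theta)=P(W_2\le y\mid\theta)$ is strictly decreasing and does not depend on $v_1$. If $v_1'>v_1$ and $x'$ is the new quantile, then

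$$
\Delta(\theta)=\sigma(x'-\sqrt{v_1'}\,\theta)-\sigma(x-\sqrt{v_1}\,\theta)
$$

has mean zero. It is positive to the left of some point $\theta_0$ and negative to the right. The change in $C$ is $E[\Delta(\theta)\{m(\theta)-m(\theta_0)\}]>0$. The same argument applies to $v_2$. ∎

By part (a), $\Psi_{ij}$ and $\Psi'_{ij}$ have the same sign, which is the sign of $\mathrm{Cov}(Y_i,Y_j)$. If $v_i'=v_i$ and $v_j'=v_j$, then the intercepts of the two items agree and $\Psi_{ij}'=\Psi_{ij}$. **It therefore suffices to identify the variances.**

We next compute how $C$ depends on them. For $v>0$ and $\lambda\in\mathbb R$, define the density

$$
\pi_\lambda(t)\propto\sigma'(t)\exp\{-t^2/(2v)+\lambda t\},
$$

with mean $m_\lambda$. Its Stein kernel is

$$
\tau_\lambda(t)=\frac1{\pi_\lambda(t)}\int_t^\infty(e-m_\lambda)\pi_\lambda(e)\,de .
$$

Integration by parts gives $\mathrm{Cov}_{\pi_\lambda}\{t,\phi(t)\}=\int\tau_\lambda\phi'\pi_\lambda$ for smooth $\phi$ with bounded derivative. For a bounded positive function $\omega$, put

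$$
T_{v,\omega}(\lambda,\alpha)=\frac{\int\tau_\lambda(t)\pi_\lambda(t)\,\omega(t-\alpha)\,dt}{\int\pi_\lambda(t)\,\omega(t-\alpha)\,dt}. \tag{A.2}
$$

**Lemma 2.** *Suppose $0<c<\sqrt{v_1v_2}$, and let $\gamma_i=c/v_i$. Let $\omega_1$ be the density of $(W_2-\gamma_1Z_1)/\gamma_1$, and $\omega_2$ the density of $(W_1-\gamma_2Z_2)/\gamma_2$. For fixed $p$ and $q$,*

$$
dC=f(x,y)\{dc-\tfrac12\beta_1\,dv_1-\tfrac12\beta_2\,dv_2\},
$$

*where*

$$
\beta_1(x,y)=\gamma_1\Big\{1-\frac1{v_1}T_{v_1,\omega_1}\Big(\frac x{v_1},\,x-\frac y{\gamma_1}\Big)\Big\},\qquad
\beta_2(x,y)=\gamma_2\Big\{1-\frac1{v_2}T_{v_2,\omega_2}\Big(\frac y{v_2},\,y-\frac x{\gamma_2}\Big)\Big\}.
$$

*Proof.* Let $h$ be the density of $W_1$, and let $\Gamma(x,y)=F_x/h=P(W_2\le y\mid W_1=x)$. The quantile satisfies $\partial x/\partial v_1=-h'/(2h)$. Hence

$$
\partial_{v_1}C=\tfrac12(F_{xx}-F_xh'/h)=\tfrac12h\,\Gamma_x=\tfrac12f\,\Gamma_x/\Gamma_y .
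$$

Given $W_1=x$, the error $\epsilon_1$ has density $\pi_\lambda$ with $v=v_1$ and $\lambda=x/v_1$. The variable $W_2-\gamma_1Z_1$ is independent of $(Z_1,\epsilon_1)$. Writing $\Omega$ for the distribution function of $\omega_1$ and $\alpha=x-y/\gamma_1$, we obtain

$$
\Gamma(x,y)=\int\Omega(t-\alpha)\pi_\lambda(t)\,dt .
$$

With $I=\int\omega_1(t-\alpha)\pi_\lambda(t)\,dt$, it follows that $\Gamma_y=I/\gamma_1$ and

$$
\Gamma_x=-I+v_1^{-1}\mathrm{Cov}_{\pi_\lambda}\{t,\Omega(t-\alpha)\}=-I\{1-T_{v_1,\omega_1}(\lambda,\alpha)/v_1\}.
$$

Thus $-\Gamma_x/\Gamma_y=\beta_1$. The formula for $\beta_2$ is symmetric. ∎

## B. A Correlation Inequality

Let $\mathcal G$ be the class of bounded, positive, even, smooth functions $\omega$ for which $-(\log\omega)''$ is nonnegative and nonincreasing on $[0,\infty)$. The class contains the constants and is closed under rescaling of the argument.

**Proposition 1.** *Let $v>0$, $|\lambda|\le\lambda^*$ and $|\alpha|\le\alpha^*$.*

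*(a) If $\omega\in\mathcal G$, then $T_{v,\omega}(\lambda,\alpha)\le T_{v,\omega}(\lambda^*,\alpha^*)$.*

*(b) If $\omega$ is the density of $(\epsilon+\sqrt w\,\zeta)/\gamma$ with $w,\gamma>0$, then $\omega\in\mathcal G$, and the inequality is strict whenever $|\alpha|<\alpha^*$.*

The proof uses two classical results.

First, consider the distribution on $\xi\in\{-1,1\}^n$ proportional to $\exp(\sum_BJ_B\xi_B)$, where $\xi_B=\prod_{i\in B}\xi_i$. Denote its expectation by $\langle\cdot\rangle_J$. If $|J_B|\le J_B^*$ for every $B$, the Griffiths–Ginibre inequalities (Ginibre, 1970; Friedli and Velenik, 2017, Chapter 3) state that

$$
|\langle\xi_B\rangle_J|\le\langle\xi_B\rangle_{J^*},\qquad
\langle\xi_B\xi_D\rangle_{J^*}\ge\langle\xi_B\rangle_{J^*}\langle\xi_D\rangle_{J^*}. \tag{B.1}
$$

Second, suppose a smooth positive density $p$ on $(0,\infty)^n$ satisfies $\partial_i\partial_j\log p\ge0$ for $i\ne j$. The FKG inequality states that any two bounded, coordinatewise nondecreasing functions have nonnegative covariance under $p$ (Karlin and Rinott, 1980).

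**Lemma 3.** *Let $\mu$ be a probability distribution on $\mathbb R^n$ with density proportional to*

$$
\exp\Big[\sum_{i<j}J_{ij}t_it_j+\sum_i\{e_i(t_i)+o_i(t_i)\}\Big],\qquad J_{ij}\ge0,
$$

*where the $e_i$ are smooth and even and the $o_i$ are smooth and odd. Define $\mu^*$ in the same way from the same $J_{ij}$ and from functions $e_i^*,o_i^*$. Suppose that on $[0,\infty)$,*

$$
e_i'\le(e_i^*)',\qquad |o_i'|\le(o_i^*)'. \tag{B.2}
$$

*Then $E_\mu\phi(|t_1|,\ldots,|t_n|)\le E_{\mu^*}\phi(|t_1|,\ldots,|t_n|)$ for every bounded nondecreasing $\phi$.*

*Proof.* Write $t_i=\xi_ir_i$ with $r_i=|t_i|$. The density of $r$ under $\mu$ is

$$
p(r)\propto e^{\sum_ie_i(r_i)}\sum_\xi\exp\Big\{\sum_{i<j}J_{ij}r_ir_j\xi_i\xi_j+\sum_io_i(r_i)\xi_i\Big\},
$$

and similarly for $p^*$. Since $o_i(0)=o_i^*(0)=0$, condition (B.2) gives $|o_i|\le o_i^*$ on $[0,\infty)$. Thus (B.1) applies to the conditional distributions of $\xi$ given $r$. Put

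$$
S_i=\sum_{j\ne i}J_{ij}r_j\xi_i\xi_j+o_i'(r_i)\xi_i,
$$

with $J_{ji}=J_{ij}$, and define $S_i^*$ likewise. By (B.1) and (B.2),

$$
\partial_i\log p=e_i'+\langle S_i\rangle\le(e_i^*)'+\langle S_i^*\rangle_*=\partial_i\log p^* .
$$

So $p/p^*$ is nonincreasing, and it is bounded by its value at the origin. For $i\ne j$, (B.1) also gives

$$
\partial_i\partial_j\log p^*=J_{ij}\langle\xi_i\xi_j\rangle_*+\mathrm{Cov}_*(S_i^*,S_j^*)\ge0 .
$$

The FKG inequality now yields $E_p\phi=E_{p^*}(\phi\,p/p^*)\le E_{p^*}\phi$. ∎

*Proof of Proposition 1.* **Step 1: an equation for the Stein kernel.** Put

$$
U(t)=\tanh(t/2)+t/v,
$$

so that $\pi_\lambda'/\pi_\lambda=\lambda-U$. The derivative $U'$ is even, is at least $1/v$, and is strictly decreasing in $|t|$. By definition, $\tau=\tau_\lambda$ satisfies $\tau'+(\lambda-U)\tau=m_\lambda-t$. Differentiating gives

$$
-\tau''+(U-\lambda)\tau'+U'\tau=1 . \tag{B.3}
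$$

By l'Hôpital's rule, $\tau(t)\to v$ as $|t|\to\infty$, so $\tau$ is bounded.

Let $\psi=\sqrt{\pi_\lambda}$ and

$$
\mathsf H=-\frac{d^2}{dt^2}+V,\qquad V=\frac{(U-\lambda)^2}4-\frac{U'}2 .
$$

The potential $V$ is smooth and bounded below. Hence $\mathsf H$ is essentially self-adjoint on $C_c^\infty(\mathbb R)$, and its domain consists of all $\phi\in L^2$ with $\mathsf H\phi\in L^2$ (Reed and Simon, 1975, Theorem X.28). It is nonnegative, because $\mathsf H=D^*D$ with $D=d/dt+(U-\lambda)/2$. Direct calculation and (B.3) give

$$
\mathsf H\psi=0,\qquad(\mathsf H+U')(\tau\psi)=\psi .
$$

Since $\mathsf H+U'\ge1/v$, we have $\tau\psi=\int_0^\infty e^{-u(\mathsf H+U')}\psi\,du$. With $\omega_\alpha(t)=\omega(t-\alpha)$ and the $L^2$ inner product,

$$
T_{v,\omega}(\lambda,\alpha)=\int_0^\infty
\frac{(\omega_\alpha\psi,\;e^{-u(\mathsf H+U')}\psi)}{(\omega_\alpha\psi,\;e^{-u\mathsf H}\psi)}\,du . \tag{B.4}
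$$

**Step 2: reduction to a finite chain.** Fix $u>0$ and let $\delta=u/n$. For a smooth potential $\tilde V$ that is bounded below, Trotter's formula states that $(e^{\delta\,d^2/dt^2}e^{-\delta\tilde V})^n$ converges strongly to $e^{-u(-d^2/dt^2+\tilde V)}$ (Reed and Simon, 1980, Theorem VIII.31). Apply it with $\tilde V=V+U'$ and with $\tilde V=V$. The integrand of (B.4) is then the limit of

$$
E_\mu\exp\Big\{-\delta\sum_{i=1}^nU'(t_i)\Big\}, \tag{B.5}
$$

where $\mu$ has density on $\mathbb R^{n+1}$ proportional to

$$
\omega(t_0-\alpha)\,\psi(t_0)\,\psi(t_n)\prod_{i=1}^n\exp\Big\{-\frac{(t_i-t_{i-1})^2}{4\delta}-\delta V(t_i)\Big\}.
$$

The function averaged in (B.5) is bounded and nondecreasing in each $|t_i|$. The interactions $t_it_{i-1}/(2\delta)$ have positive coefficients. It remains to verify (B.2) for $(\lambda,\alpha)$ and $(\lambda^*,\alpha^*)$.

Apart from constants, $\lambda$ enters only through the odd terms $\lambda t_0/2$, $\lambda t_n/2$ and $\delta\lambda U(t_i)/2$. These satisfy (B.2), since $U'>0$ and $|\lambda|\le\lambda^*$.

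For $\alpha$, put $\ell=-(\log\omega)'$. At $r\ge0$, the odd and even parts of $\log\omega(\cdot-\alpha)$ have derivatives

$$
\tfrac12\{\ell(r+\alpha)-\ell(r-\alpha)\}\qquad\text{and}\qquad-\tfrac12\{\ell(r+\alpha)+\ell(r-\alpha)\},
$$

respectively. The first expression is odd and nondecreasing in $\alpha$, because $\ell'\ge0$. The second is even in $\alpha$. For $\alpha\ge0$, its derivative in $\alpha$ is $\{\ell'(r-\alpha)-\ell'(r+\alpha)\}/2\ge0$, because $\ell'$ is even and nonincreasing on $[0,\infty)$.

Thus (B.2) holds, and Lemma 3 compares the expectations (B.5). Letting $n\to\infty$ and integrating over $u$ proves (a).

**Step 3: proof of (b).** Let $h$ be the density of $\epsilon+\sqrt w\,\zeta$. It is log-concave, being a convolution of log-concave densities. Taking $v=w$ in the definition of $\pi_\lambda$, we have

$$
-(\log h)''(x)=\frac1w-\frac{\mathrm{Var}(\pi_{x/w})}{w^2},\qquad \mathrm{Var}(\pi_\lambda)=T_{w,1}(\lambda,0).
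$$

Part (a), applied to the constant function $1$, shows that this variance is nondecreasing in $|\lambda|$. Hence $h\in\mathcal G$, and so $\omega\in\mathcal G$.

The function $\alpha\mapsto T_{v,\omega}(\lambda^*,\alpha)$ is real analytic, since $\omega$ is a Gaussian convolution. By (a), it is nondecreasing on $[0,\infty)$. If it equaled a constant $T_0$ on an interval, it would equal $T_0$ everywhere. The convolution of $(\tau_{\lambda^*}-T_0)\pi_{\lambda^*}$ with $\omega$ would then vanish. The Fourier transform of $\omega$ has no zeros, so $\tau_{\lambda^*}$ would be constant. By (B.3), $U'$ would be constant, which is false. The function is therefore strictly increasing on $[0,\infty)$, and

$$
T_{v,\omega}(\lambda,\alpha)\le T_{v,\omega}(\lambda^*,|\alpha|)<T_{v,\omega}(\lambda^*,\alpha^*)\qquad\text{if }|\alpha|<\alpha^*.\qquad∎
$$

## C. Proofs for the General Model

Say that two variances *move together* if $v_i'-v_i$ and $v_j'-v_j$ are both nonnegative or both nonpositive.

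**Lemma 4.** *Suppose items 1 and 2 are correlated, item 1 is polytomous, and item 2 is balanced. If two parameter sets give the same two-way table and the variances move together, then $v_1'=v_1$ and $v_2'=v_2$.*

*Proof.* Exchange the parameter sets if necessary, so that $v_i'\ge v_i$ for $i=1,2$. Suppose that $(v_1',v_2')\ne(v_1,v_2)$. Reverse item 2 if necessary, so that $c>0$.

Choose distinct cumulative probabilities $p_1,p_2$ of item 1 with $|p_1-\frac12|\le|p_2-\frac12|$. Reverse both items if necessary, so that $p_2>\frac12$. Since item 2 is balanced, it has a cumulative probability $q<\frac12$. Whatever the variances, the corresponding quantiles satisfy

$$
x_1<x_2,\qquad|x_1|\le x_2,\qquad y<0 . \tag{C.1}
$$

Let $v_i(s)=v_i+s(v_i'-v_i)$ for $0\le s\le1$, and let $C_1=C(p_1,q;v_1,v_2,c)$. By Lemma 1, for $s>0$,

$$
C\big(p_1,q;v_1(s),v_2(s),0\big)<C_1<C\big(p_1,q;v_1(s),v_2(s),\sqrt{v_1(s)v_2(s)}\big).
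$$

So there is a unique $c(s)$, strictly between these two covariances, at which the value is $C_1$. It is smooth on $(0,1]$ by the implicit function theorem. Uniqueness and continuity give $c(1)=c'$ and $c(s)\to c$ as $s\downarrow0$.

Along this path, Lemma 2 gives $dc/ds=\frac12\sum_i\beta_i(x_1,y)(v_i'-v_i)$. Applying Lemma 2 again at $(p_2,q)$,

$$
\frac d{ds}C\big(p_2,q;v_1(s),v_2(s),c(s)\big)=\frac{f(x_2,y)}2\sum_{i=1}^2\{\beta_i(x_1,y)-\beta_i(x_2,y)\}(v_i'-v_i). \tag{C.2}
$$

We show that both differences in braces are positive. For $s>0$ the covariance matrix is nonsingular, so $\omega_1$ and $\omega_2$ have the form in Proposition 1(b). All quantities below are evaluated at $s$.

For $\beta_1(x_k,y)$, the arguments of $T$ are

$$
\big(x_k/v_1,\;x_k+|y|/\gamma_1\big).
$$

For $\beta_2(x_k,y)$, the symmetry $T(\lambda,\alpha)=T(-\lambda,-\alpha)$ allows us to use

$$
\big(|y|/v_2,\;|y|+x_k/\gamma_2\big).
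$$

In both cases, (C.1) shows that the first argument at $k=2$ is at least the absolute value of the first argument at $k=1$. The second argument at $k=2$ strictly exceeds the absolute value of the second argument at $k=1$. Proposition 1(b) gives $\beta_i(x_2,y)<\beta_i(x_1,y)$ for $i=1,2$.

Thus (C.2) is positive on $(0,1]$. The two parameter sets give different values of $C(p_2,q)$, a contradiction. ∎

The next lemma carries identifiability to items of any format. We use the variation-diminishing theorem: convolving a bounded function with a Pólya frequency density does not increase its number of sign changes. Logistic densities, normal densities and their convolutions are Pólya frequency densities (Schoenberg, 1951; Karlin, 1968).

**Lemma 5.** *For $a>0$ and $b\ge0$, let $R_{d,a,b}(\theta)=E\,\sigma(d+a\theta+b\zeta)$. If $(d,a,b)\ne(d',a',b')$, then $R_{d,a,b}-R_{d',a',b'}$ is not identically zero and has at most three sign changes.*

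*Proof.* The curve $R_{d,a,b}$ is the distribution function of $N=(\epsilon+b\zeta-d)/a$. With $w=b^2/a^2$, its characteristic function is

$$
\frac{\pi t/a}{\sinh(\pi t/a)}\exp(-wt^2/2-itd/a).
$$

This determines $w$, $a$ and $d$, which proves the first claim.

Assume $a\le a'$. If $a<a'$, let $\varphi=\pi a/a'$ and $\kappa=\cos\varphi\in(-1,1)$, and let $X$ have density proportional to $1/(\cosh x+\kappa)$. The standard integral

$$
\int_{-\infty}^\infty\frac{e^{iux}}{\cosh x+\cos\varphi}\,dx=\frac{2\pi\sinh(\varphi u)}{\sin\varphi\,\sinh(\pi u)}
$$

shows that $\epsilon/a$ is distributed as the independent sum $\epsilon/a'+X/a$. If $a=a'$, put $X=0$. In distribution, therefore, $N=M+N_0$ and $N'=M+N_0'$, with independent summands

$$
M=\epsilon/a'+\sqrt{\min(w,w')}\,\zeta,
$$

$$
N_0=(X-d)/a+\sqrt{(w-w')_+}\,\tilde\zeta,\qquad N_0'=-d'/a'+\sqrt{(w'-w)_+}\,\tilde\zeta,
$$

where $\tilde\zeta$ is another standard normal variable. Since $M$ has a Pólya frequency density, it suffices to count the sign changes of the difference between the distribution functions of $N_0$ and $N_0'$.

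If $w'\le w$ or $a=a'$, one of these variables is constant, and there is at most one sign change. Otherwise, the logarithm of their density ratio has second derivative

$$
\frac1{w'-w}-a^2\chi\{\cosh(at+d)\},\qquad \chi(u)=\frac{1+\kappa u}{(u+\kappa)^2}.
$$

On the interval of $u\ge1$ where $\chi>0$,

$$
\chi'(u)=\frac{\kappa^2-1-(1+\kappa u)}{(u+\kappa)^3}<0 .
$$

The second derivative thus has at most two zeros. By Rolle's theorem, the two densities agree at no more than four points. The difference of the distribution functions vanishes at $\pm\infty$, so it has at most three sign changes. ∎

**Lemma 6.** *Suppose item $j$ is correlated with either*

*(a) an item $i$ with $K_i\ge4$ and $v_i'=v_i$; or*

*(b) the items of a reference triple, not containing $j$, whose three variances are unchanged.*

*Then $v_j'=v_j$. In case (a), only the two-way table of items $i$ and $j$ is used.*

*Proof.* In case (b), let $i$ be an item of the triple. Reverse item $j$ if necessary, so that $\Psi_{ij}>0$. In each model, the standardized predictor $\theta=Z_i/\sqrt{v_i}$ is standard normal. Given $\theta$, the response $Y_j$ is independent of item $i$ in case (a), and of the triple in case (b). Moreover,

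$$
P(Y_j\ge1\mid\theta)=R_{d_{j1},a,b}(\theta),\qquad a=\Psi_{ij}/\sqrt{v_i}>0,\qquad a^2+b^2=v_j .
$$

Let $\Delta$ be the difference between these curves in the two models. If $v_j'\ne v_j$, Lemma 5 shows that $\Delta$ is nonzero and has $m\le3$ sign changes. So there are points $t_1<\cdots<t_m$ such that $\Delta(\theta)\prod_{k\le m}(\theta-t_k)$ has constant sign.

We construct a bounded function $\phi$ that has the sign of $\prod_{k\le m}(\theta-t_k)$ and satisfies $E\{\Delta(\theta)\phi(\theta)\}=0$. This is a contradiction.

In case (a), equality of the two-way tables makes $\Delta$ orthogonal to $1$ and to $\sigma(d_{ik}+\sqrt{v_i}\,\theta)$ for $k=1,2,3$. Put $z=\exp(\sqrt{v_i}\,\theta)$. By partial fractions, these four functions span all ratios

$$
P(z)\Big/\prod_{k=1}^3(1+e^{d_{ik}}z),\qquad\deg P\le3 .
$$

Take $P(z)=\prod_{k\le m}\{z-\exp(\sqrt{v_i}\,t_k)\}$.

In case (b), the three items are conditionally independent given $\theta$. Their curves $R_k(\theta)$, the conditional probabilities of a nonzero response, are strictly monotone and are the same in both models. Equality of the distributions makes $\Delta$ orthogonal to the product of every subset of $R_1,R_2,R_3$. Take $\phi=\pm\prod_{k\le m}\{R_k(\theta)-R_k(t_k)\}$. ∎

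*Proof of Theorem 1.* Among the three items in L1, some two variances move together. Every pair of these items contains a balanced item, so Lemma 4 shows that those two variances are unchanged. The third variance trivially moves together with an unchanged one. By Lemma 4 it is unchanged as well.

Now suppose $v_i'=v_i$ and item $i$ leads to item $j$. If $K_i\ge4$, Lemma 6(a) gives $v_j'=v_j$. Otherwise $i$ is balanced and $j$ is polytomous, and Lemma 4 gives the same conclusion. By L2, all variances are unchanged. Lemma 1 then gives $(\mathbf d',\Psi')=(\mathbf d,\Psi)$. Only two-way tables have been used. ∎

*Proof of Theorem 5.* Reverse items so that the covariances within each triple are positive. By Lemma 1(a) and the rank constraint, all correlations within a triple equal one in both models. By Lemma 1(b), any two variances of the triple that move together are unchanged. The first paragraph of the preceding proof then shows that all three are unchanged. Lemma 6(b) identifies the remaining variances, and Lemma 1 completes the proof. ∎

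## D. Proofs for Confirmatory Models

Two parameters with the same $(\mathbf d,\Psi)$ have the same distribution. Under L1 and L2 the converse holds, so Theorems 2–4 are statements about factorizations of $\Psi$.

It is convenient to regard the factors as a basis of unit vectors in a Euclidean space, with Gram matrix $\Sigma$. The $Z_j$ are then vectors with Gram matrix $\Psi$. If $\Psi'=\Psi$, an orthogonal transformation allows us to assume that $Z_j'=Z_j$ for all $j$.

*Proof of Theorem 2.* If $G=1$, a small rotation of the two loading columns preserves $\Psi$, so the model is not identifiable.

Let $G\ge2$, and write $\bar A_g=(\mathbf u_g,\mathbf b_g)$. Conditions L1 and L2 connect all items, so every $\mathbf u_g$ is nonzero. The off-diagonal blocks $\mathbf u_g\mathbf u_h^T$ of $\Psi$ give $\mathbf u_g'=\kappa_g\mathbf u_g$, with $\kappa_g\kappa_h=1$ for $g\ne h$. The diagonal blocks give

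$$
\mathbf b_g'\mathbf b_g'^T=(1-\kappa_g^2)\mathbf u_g\mathbf u_g^T+\mathbf b_g\mathbf b_g^T . \tag{D.1}
$$

If the $\kappa_g$ have a common value $\pm1$, the two parameters agree up to signs. This is forced when $G\ge3$. When $G=2$, there are three cases.

1. Some $g$ is in $\mathcal H_3$. The right side of (D.1) then has rank two unless $\kappa_g^2=1$.
2. Both $\mathbf b_g$ vanish. Then (D.1) requires $\kappa_1^2\le1$ and $\kappa_2^2\le1$, so both equal one.
3. Each $\mathbf b_g$ is a multiple of $\mathbf u_g$, and, say, $\mathbf b_1\ne\mathbf 0$. Take $\kappa_1$ slightly above one and $\kappa_2=1/\kappa_1$. Both right sides of (D.1) are positive semidefinite of rank one, which gives a different solution. ∎

*Proof of Theorem 3.* Suppose E1 and E2 hold. For $g\in\mathcal H_3$, the vectors $Z_j$ with $j\in\mathcal B_g$ span a plane. This plane equals both $\mathrm{span}(\eta_0,\eta_g)$ and $\mathrm{span}(\eta_0',\eta_g')$. Two such planes intersect in the line of $\eta_0$, and also in the line of $\eta_0'$. Hence $\eta_0'=\pm\eta_0$. For any $g$ and any $j\in\mathcal Q_g$, the component of $Z_j$ orthogonal to $\eta_0$ determines $\eta_g$ up to sign. This proves sufficiency.

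If $\mathcal Q_g$ is empty, a correlation of $\eta_g$ with another specific factor can be perturbed without changing $\Psi$. So E1 is necessary.

Suppose E1 holds and E2 fails. Label the testlets so that $\mathcal H_3\subseteq\{1\}$. For small $\delta\ne0$, put

$$
\eta_0'=\eta_0\cos\delta+\eta_1\sin\delta,\qquad\eta_1'=-\eta_0\sin\delta+\eta_1\cos\delta .
$$

For $g\ge2$, the vectors $Z_j$ with $j\in\mathcal B_g$ are multiples of a single vector that is not parallel to $\eta_0$. Let $\eta_g'$ be the normalized component of this vector orthogonal to $\eta_0'$. For small $\delta$, the new factors form a basis and give an extended bifactor representation of the same $Z_j$. For $j\in\mathcal Q_1$,

$$
a_{j0}'=a_{j0}\cos\delta+a_{j1}\sin\delta\ne\pm a_{j0}.
$$

So E2 is necessary. ∎

*Proof of Theorem 4.* In either representation, the spans of the two testlets in T1 intersect in the span of the primary factors. This subspace is therefore the same in both. Projecting the items in T2 onto it determines each primary factor up to sign, and hence all primary loadings. The components orthogonal to it determine the specific loadings of each testlet up to a common sign. ∎

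*Proof of Corollary 1.* The three items of each factor form a reference triple. Since $\Sigma\mathbf a_j\ne\mathbf 0$, every item is correlated with some factor. Theorem 5 identifies $(\mathbf d,\Psi)$, and the vectors of the triples determine the factors up to sign. ∎

*Proof of Theorem 6.* Three stand-alone items form a reference triple. Apply Theorem 5 to the subtest of items with nonzero general loadings, and note that zero covariances are preserved. After a sign change, we obtain $a_{j0}'=a_{j0}$ for all $j$, and $v_j'=v_j$ whenever $a_{j0}\ne0$.

In (b), this identifies $(\mathbf d,\Psi)$ and $\eta_0$. The conclusion follows as in the proof of Theorem 3.

For sufficiency in (a), consider an item $j\in\mathcal B_g$ with $a_{j0}=0$. Since $A$ has no zero row, $j\in\mathcal Q_g$. There are two cases.

1. Some $i\in\mathcal Q_g$ has $a_{i0}\ne0$. The correlation between $Z_i$ and $Z_j$ has the same sign in both models and has absolute value $|a_{ig}|/\sqrt{v_i}$ in both. Lemma 1(b) gives $v_j'=v_j$.
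2. All items of $\mathcal Q_g$ have zero general loading, and $|\mathcal Q_g|\ge3$. Any three of them have a rank-one block in both models. The proof of Theorem 5 gives $v_j'=v_j$.

Thus $(\mathbf d,\Psi)$ is identified. Subtracting the general factor's contribution from $\Psi$ determines each vector of specific loadings up to sign.

For necessity in (a), suppose $1\le|\mathcal Q_g|\le2$ and these items have zero general loadings. They are then independent of the rest of the test. If there is one such item, change its slope and adjust its intercept to preserve its marginal probability. If there are two, slightly increase one absolute slope. By Lemma 1(b) and continuity, the other can be decreased so that the $2\times2$ table is preserved once the intercepts are adjusted. In either case, a different parameter has the same distribution. ∎
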